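\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\vola}{\mathrm{Vol}_{\mathrm{alg}}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\bb}{\partial}
\newcommand{\wM}{\widetilde{M}}

\title[Optimal exponents in Jungreis' theorem]{Optimal exponents in the quantitative version of Jungreis' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucher, Frigerio and Pagliantini proved that, for $n\geq 4$, the simplicial volume of a compact hyperbolic $n$-manifold $M$ with geodesic boundary exceeds $\vol(M)/v_n$ by at least a constant multiple of $\vol(\bb M)$. They left the case $n=3$ open. We show that the statement is false in dimension three, and we find its optimal replacement: the difference $\|M,\bb M\|/\vol(M)-1/v_3$ is bounded below by an explicit multiple of the \emph{square} of $\vol(\bb M)/\vol(M)$, and no smaller exponent works.

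We also prove that $\|M,\bb M\|\leq \vol(M)/v_n+C_n\vol(\bb M)$ for every $n\geq 3$, and that this bound has the optimal order.
\end{abstract}
\maketitle

\section*{Introduction}
The simplicial volume $\|M,\bb M\|$ of a compact oriented manifold is the $\ell^1$-seminorm of its real fundamental class~\cite{Gromov}. For a closed manifold it is written $\|M\|$. Gromov and Thurston~\cite{Gromov,Thurston} showed that $\|M\|=\vol(M)/v_n$ when $M$ is a closed hyperbolic $n$-manifold, $v_n$ being the volume of a regular ideal simplex in $\matH^n$. This paper determines the order of the error in this formula in the presence of geodesic boundary.

Unless we say otherwise, a hyperbolic manifold with geodesic boundary is compact, connected and oriented, and its boundary is nonempty. Our inequalities extend to nonorientable manifolds by passing to the orientable double covering.

\subsection*{Hyperbolic manifolds with geodesic boundary}
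For such a manifold $M$ of dimension $n\geq 3$, put
$$
E(M)=\|M,\bb M\|-\frac{\vol(M)}{v_n}\ ,\qquad \rho(M)=\frac{\vol(\bb M)}{\vol(M)}\ .
$$
Jungreis~\cite{Jung} proved that $E(M)>0$ (see also~\cite{Kue}). Frigerio and Pagliantini~\cite{FP} proved that $E(M)/\vol(M)$ tends to zero with $\rho(M)$. The main theorem of Bucher, Frigerio and Pagliantini~\cite[Theorem 1]{BFP} provides constants $\eta_n>0$ such that
\begin{equation}\label{linear:eq}
\frac{\|M,\bb M\|}{\vol(M)}\geq \frac{1}{v_n}+\eta_n\cdot\frac{\vol(\bb M)}{\vol(M)}\qquad\text{if } n\geq 4\ .
\end{equation}
Their proof uses that the dihedral angle of the regular ideal simplex does not divide $\pi$. In dimension three this angle is $\pi/3$, and the validity of~\eqref{linear:eq} is left open in~\cite{BFP}. The three-dimensional estimates of~\cite[Theorem 3]{BFP} and~\cite[Theorem 1.4]{BFP15} do not improve on Jungreis' inequality when $\rho(M)$ is small.

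\subsection*{The $3$-dimensional case}
Our first result is a quantitative form of Jungreis' inequality that is effective for every value of $\rho(M)$.

\begin{thmintro}\label{quadratic:thm}
Let $M$ be a hyperbolic $3$-manifold with geodesic boundary. Then
$$
v_3\|M,\bb M\|-\vol(M)\geq \frac{5}{16}\cdot\frac{\|\bb M\|^2}{\|M,\bb M\|}\ .
$$
In particular,
$$
\frac{\|M,\bb M\|}{\vol(M)}\geq \frac{1}{v_3}+\frac{1}{41}\left(\frac{\vol(\bb M)}{\vol(M)}\right)^2 .
$$
\end{thmintro}

The square cannot be avoided, as the following examples show.

\begin{thmintro}\label{examples:thm}
For every integer $m\geq 1$ there is a hyperbolic $3$-manifold $M_m$ with connected geodesic boundary of genus two such that
$$
30m-\frac{6}{m}<\frac{\vol(M_m)}{v_3}<\|M_m,\bb M_m\|\leq 30m\ .
$$
\end{thmintro}

Here $\vol(\bb M_m)=4\pi$ while $E(M_m)\to 0$, so \emph{inequality~\eqref{linear:eq} is false in dimension three}. Moreover $E(M_m)/\vol(M_m)=O(\rho(M_m)^2)$, so the exponent in Theorem~\ref{quadratic:thm} is optimal. Nevertheless, the main consequence of~\eqref{linear:eq}, namely~\cite[Corollary 2]{BFP}, does extend to dimension three. It follows at once from Theorem~\ref{quadratic:thm} and~\cite{FP}.

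\begin{corintro}
A sequence $N_i$ of hyperbolic $3$-manifolds with geodesic boundary satisfies $\vol(N_i)/\|N_i,\bb N_i\|\to v_3$ if and only if $\vol(\bb N_i)/\vol(N_i)\to 0$.
\end{corintro}

\subsection*{Optimal estimates in all dimensions}
In the opposite direction, we strengthen the theorem of Frigerio and Pagliantini, for compact manifolds, to a linear bound.

\begin{thmintro}\label{upper:thm}
For every $n\geq 3$ there is a constant $C_n$ such that every hyperbolic $n$-manifold with geodesic boundary satisfies
$$
\|M,\bb M\|\leq \frac{\vol(M)}{v_n}+C_n\vol(\bb M)\ .
$$
\end{thmintro}

Thus, for $n\geq 4$, the excess $E(M)$ is comparable to $\vol(\bb M)$. To describe all dimensions together, let $M$ range over hyperbolic $n$-manifolds with geodesic boundary and set
$$
\Phi_n(t)=\inf_{\rho(M)\geq t}\frac{E(M)}{\vol(M)}\ ,\qquad
\Psi_n(t)=\sup_{\rho(M)\leq t}\frac{E(M)}{\vol(M)}\ .
$$
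We write $f\asymp g$ if $f/g$ stays between two positive constants as $t\to 0$.

\begin{thmintro}\label{profile:thm}
We have
$$
\Phi_3(t)\asymp t^2,\qquad \Phi_n(t)\asymp t\quad (n\geq 4),\qquad \Psi_n(t)\asymp t\quad (n\geq 3)\ .
$$
More precisely,
$$
\frac{3\sqrt3}{4\pi^2}\leq \liminf_{t\to 0}\frac{\Phi_3(t)}{t^2}\leq \limsup_{t\to 0}\frac{\Phi_3(t)}{t^2}\leq \frac{3\sqrt3}{16}\ .
$$
\end{thmintro}

The last two constants differ by the factor $\pi^2/4$. We have not been able to close this gap, and we do not know whether $\|M_m,\bb M_m\|=30m$.

Theorem~\ref{quadratic:thm} also gives new information on the smallest manifolds. The next statement improves the bounds $6.461$, $10.882$ and $15.165$ of~\cite[Corollary 5]{BFP}.

\begin{corintro}\label{small:cor}
Let $M$ be a hyperbolic $3$-manifold with connected geodesic boundary of genus $2$, $3$ or $4$. Then $\|M,\bb M\|$ is greater than $7.05$, $11.92$ or $16.68$, respectively.
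\end{corintro}

\section{Straight chains and relative cocycles}\label{prelim:sec}
Let $M$ be a hyperbolic $n$-manifold with geodesic boundary and let $\Gamma=\pi_1(M)$. We regard $\wM$ as a convex subset of $\matH^n$. The components of $\bb\wM$ are disjoint hyperplanes, which we call \emph{boundary planes}.

For $x_0,\ldots,x_k\in\wM$ we denote by $[x_0,\ldots,x_k]$ the straight simplex with these vertices, and also its projection to $M$. We extend this symbol multilinearly to formal linear combinations of points, and we set
$$
\alt[x_0,\ldots,x_k]=\frac{1}{(k+1)!}\sum_{\tau}\mathrm{sgn}(\tau)\,[x_{\tau(0)},\ldots,x_{\tau(k)}]\ .
$$
The operator $\alt$ commutes with the boundary and does not increase the $\ell^1$-norm. The expression above vanishes if two entries coincide.

A \emph{relative cochain} is a $\Gamma$-invariant function $\wM^{k+1}\to\R$ which vanishes on every tuple contained in a single boundary plane. It is evaluated on a singular simplex of $M$ by taking the vertices of a lift. We write $\delta$ for the usual coboundary of functions on tuples. For every relative $n$-cocycle $c$ we have
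\begin{equation}\label{duality:eq}
\langle c,[M,\bb M]\rangle\leq \|c\|_\infty\cdot\|M,\bb M\|\ .
\end{equation}

The signed volume $\vola(x_0,\ldots,x_n)$ of a geodesic simplex is an alternating cocycle on $\overline{\matH^n}=\matH^n\cup\bb\matH^n$. Its restriction to $\wM$ is a relative cocycle, whose value on the fundamental class is $\vol(M)$.

We will move vertices by means of the prism identity. If $c$ is an $n$-cocycle and $f$ is a map, then
\begin{equation}\label{prism:eq}
\begin{gathered}
f^*c-c=\delta h\ ,\quad\text{where}\\
h(x_0,\ldots,x_{n-1})=\sum_{i=0}^{n-1}(-1)^i c\big(x_0,\ldots,x_i,f(x_i),\ldots,f(x_{n-1})\big)\ .
\end{gathered}
\end{equation}

\begin{lemma}\label{move:lemma}
Let $M$ be a compact oriented hyperbolic $n$-manifold, $n\geq2$, with possibly empty geodesic boundary. Let $f\colon\wM\to\overline{\matH^n}$ be any $\Gamma$-equivariant map which sends each boundary plane into its closure. Then $f^*\vola$ is a relative cocycle and $\langle f^*\vola,[M,\bb M]\rangle=\vol(M)$.
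\end{lemma}
\begin{proof}
The cocycle $\vola$ vanishes on tuples in the closure of a hyperplane. Hence $f^*\vola$ and the cochain $h$ given by~\eqref{prism:eq} for $c=\vola$ are relative cochains, and $\delta h$ vanishes on relative cycles.
\end{proof}

\section{Ideal tetrahedra and tangent directions}\label{tetra:sec}

\subsection*{A stability estimate for the volume}
Let $\Delta$ be an ideal tetrahedron with distinct vertices and dihedral angles $\alpha,\beta,\gamma$, so that $\alpha+\beta+\gamma=\pi$. We allow flat tetrahedra, whose angles are $0,0,\pi$. By~\cite[Chapter 7]{Thurston},
$$
\vol(\Delta)=L(\alpha)+L(\beta)+L(\gamma)\ ,\qquad L(\theta)=-\int_0^\theta\log|2\sin u|\,du\ .
$$
Put the vertices at $\infty,\xi_1,\xi_2,\xi_3$ in the upper half-space model, and let $e_{jk}\in\C$ be the unit vector pointing from $\xi_j$ to $\xi_k$. The triangle $\xi_1\xi_2\xi_3$ has angles $\alpha,\beta,\gamma$. Therefore the number $s(\Delta)=|e_{12}+e_{23}+e_{31}|$ satisfies
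$$
s(\Delta)^2=3-2(\cos\alpha+\cos\beta+\cos\gamma)\ .
$$
It vanishes exactly when $\Delta$ is regular, and equals $1$ when $\Delta$ is flat. We also set $s(\Delta)=1$ if two vertices coincide.

\begin{lemma}\label{stability:lemma}
Every ideal tetrahedron satisfies
$$
\vol(\Delta)\leq v_3-\tfrac59\, s(\Delta)^2\ .
$$
Moreover, as $s=s(\Delta)\to0$, the dihedral angles are $\pi/3+O(s)$ and $\vol(\Delta)=v_3-s^2/\sqrt3+O(s^3)$.
\end{lemma}
\begin{proof}
We maximize $\vol+\frac59s^2$ over the closed triangle of nonnegative angles with sum $\pi$. On the boundary of this triangle the value is $5/9<v_3$. At an interior critical point, the strictly convex function $y\mapsto-\log(2y)+\frac{10}{9}y$ takes the same value at $\sin\alpha$, $\sin\beta$ and $\sin\gamma$. Two of these sines must then agree, and so do the corresponding angles.

We may thus suppose that the angles are $\alpha,\alpha,\pi-2\alpha$. Put $x=2\cos\alpha\in(0,2)$. Then $s^2=(x-1)^2$ and $d\vol/d\alpha=2\log x$, so that
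$$
v_3-\vol(\Delta)=\int_1^x\frac{2\log y}{\sqrt{4-y^2}}\,dy\ .
$$
On $(0,2)$ we have $|\log y|\geq 2|y-1|/(y+1)$. We also have $(y+1)\sqrt{4-y^2}<18/5$, since the left-hand side attains its maximum $3.52\ldots$ at $y=(\sqrt{33}-1)/4$. So the integrand has the sign of $y-1$ and modulus at least $\frac{10}{9}|y-1|$. The integral is therefore at least $\frac59(x-1)^2$.

For the last statement write the angles as $\pi/3+t_k$, where $t_1+t_2+t_3=0$. Taylor's formula gives $s^2=|t|^2/2+O(|t|^3)$ and $\vol(\Delta)=v_3-|t|^2/(2\sqrt3)+O(|t|^3)$.
\end{proof}

\subsection*{Two cochains}
Let $X$ be the set of pairs $p=(\xi,u)$, where $\xi\in\bb\matH^3$ and $u$ is a \emph{direction} at $\xi$, that is, a ray in the tangent plane to $\bb\matH^3$. Consider three elements $p_i=(\xi_i,u_i)$ with $\xi_0,\xi_1,\xi_2$ distinct. Orient the circle through these points by their cyclic order, and let $\theta_i\in\R/2\pi\Z$ be the oriented angle at $\xi_i$ from this circle to $u_i$. We define
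\begin{align*}
b(p_0,p_1,p_2)&=\cos\theta_0+\cos\theta_1+\cos\theta_2\ ,\\
b'(p_0,p_1,p_2)&=\sin(\theta_0-\theta_1)+\sin(\theta_1-\theta_2)+\sin(\theta_2-\theta_0)\ .
\end{align*}
If two of the $\xi_i$ coincide, we set $b=b'=0$. Both cochains are invariant under $\mathrm{Isom}^+(\matH^3)$. They are alternating, since reversing the circle adds $\pi$ to each angle. The sign of $b'$ depends on an orientation of $\bb\matH^3$, which we fix in the next proof. Only $b$ is needed for Theorem~\ref{quadratic:thm}.

\begin{lemma}\label{coboundary:lemma}
Let $p_0,\ldots,p_3\in X$ and let $\Delta$ be the tetrahedron with vertices $\xi_0,\ldots,\xi_3$. Then
$$
|\delta b(p_0,\ldots,p_3)|\leq 4s(\Delta)\ .
$$
If $\Delta$ is nondegenerate and positively oriented, with angle $\alpha_{ij}$ at the edge $\xi_i\xi_j$, then there are unit vectors $w_0,\ldots,w_3\in\C=\R^2$ such that
$$
|\delta b|\leq s(\Delta)\,|w_0+\dots+w_3|\ ,\qquad
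\delta b'=2\sum_{i<j}\sin\alpha_{ij}\,\langle w_i,w_j\rangle\ .
$$
\end{lemma}
\begin{proof}
If the $\xi_i$ are not distinct, then $\delta b$ is either zero or a difference of two cosines, so $|\delta b|\leq2$. Suppose that they are distinct. The M\"obius transformations inducing their double transpositions form, with the identity, a group $\{\iota_0,\ldots,\iota_3\}$, where $\iota_i(\xi_i)=\xi_0$. Put $\xi_0=\infty$. We identify a unit vector $w\in\C$ with the direction at $\infty$ of the oriented lines parallel to $w$, and we set $w_i=\iota_i(u_i)$.

The oriented circle through $\infty,\xi_j,\xi_k$ has direction $e_{jk}$ at $\infty$. Hence the terms of $\delta b$ which involve $u_0$ add up to $-\langle w_0,e\rangle$, where $e=e_{12}+e_{23}+e_{31}$. Since $\iota_i$ induces an even permutation of the vertices, the terms which involve $u_i$ add up to $-\langle w_i,e\rangle$. Thus
$$
\delta b=-\langle w_0+\dots+w_3,e\rangle\ ,
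$$
which gives both bounds on $\delta b$.

Now let $\Delta$ be positively oriented. The terms of $\delta b'$ which involve both $u_0$ and $u_1$ come from $b'(p_0,p_1,p_3)-b'(p_0,p_1,p_2)$. The involution $\iota_1$ exchanges the circles through $\xi_0,\xi_1,\xi_2$ and through $\xi_0,\xi_1,\xi_3$, reversing their orientations. Put $\psi_i=\arg w_i$ and $a_j=\arg e_{1j}$. Up to a universal sign, the pair $(\theta_0,\theta_1)$ equals $(\psi_0-a_3,\psi_1-a_2-\pi)$ for the triple $(p_0,p_1,p_3)$, and $(\psi_0-a_2,\psi_1-a_3-\pi)$ for the triple $(p_0,p_1,p_2)$. With $\psi=\psi_0-\psi_1$ and $a=a_3-a_2$, the terms in question therefore add up, with that sign, to
$$
\sin(\psi+a)-\sin(\psi-a)=2\sin a\cos\psi\ .
$$
The result is $\pm2\sin\alpha_{01}\langle w_0,w_1\rangle$, with the same sign for all positively oriented tetrahedra. We orient $\bb\matH^3$ so that this sign is $+$.

By an even permutation, the terms which involve $u_i$ and $u_j$ add up to $2\sin\alpha_{ij}$ times the cosine of the angle between $u_i$ and $\iota(u_j)$, where $\iota$ is the element of our group which exchanges $\xi_i$ and $\xi_j$. Since $\iota_i\iota=\iota_j$, this cosine is $\langle w_i,w_j\rangle$.
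\end{proof}

\section{Proof of Theorem~\ref{quadratic:thm}}\label{quadratic:sec}
We perturb the volume cocycle by $\lambda\,\delta b$. This increases its value on the fundamental class by a term of order $\lambda$. Since $\delta b$ vanishes on regular tetrahedra, its norm increases only by a term of order $\lambda^2$. Below we regard $\vola$ as a cocycle on $X$, by forgetting the directions.

\begin{lemma}\label{evaluation:lemma}
Let $M$ be a hyperbolic $3$-manifold with geodesic boundary. For all $\lambda,\mu\in\R$,
$$
\vol(M)+3\lambda\|\bb M\|\leq\|\vola+\lambda\,\delta b-\mu\,\delta b'\|_\infty\cdot\|M,\bb M\|\ .
$$
\end{lemma}
\begin{proof}
Each boundary plane $\Pi$ is oriented as a part of $\bb\wM$, and this orients its circle at infinity $\bb\Pi$. Since $\Gamma$ acts freely on $\wM$, we can choose, orbit by orbit, an equivariant map $\phi=(\xi,u)\colon\wM\to X$ with the following property: if $x$ lies on a boundary plane $\Pi$, then $\xi(x)\in\bb\Pi$ and $u(x)$ is the positive direction of $\bb\Pi$. By Lemma~\ref{move:lemma}, the value of $\phi^*\vola$ on $[M,\bb M]$ is $\vol(M)$.

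Take $x_0,x_1,x_2\in\Pi$. If the points $\xi(x_i)$ are distinct, then the angles $\theta_i$ are all $0$ or all $\pi$, according to the orientation of the ideal triangle that these points span. So, in every case, $\phi^*b'(x_0,x_1,x_2)=0$ and $\phi^*b(x_0,x_1,x_2)$ is $3/\pi$ times the signed area of this triangle. In particular, $\phi^*\delta b$ and $\phi^*\delta b'$ are relative cocycles.

If $z$ is a fundamental cycle of $(M,\bb M)$, then $\bb z$ is a fundamental cycle of $\bb M$. Applying Lemma~\ref{move:lemma} to each component of $\bb M$, we get
$$
(\phi^*\delta b)(z)=(\phi^*b)(\bb z)=\frac3\pi\vol(\bb M)=3\|\bb M\|\ ,\qquad(\phi^*\delta b')(z)=0\ .
$$
The statement now follows from~\eqref{duality:eq}.
\end{proof}

By Lemmas~\ref{stability:lemma} and~\ref{coboundary:lemma}, for $\lambda\geq0$ we have
$$
\|\vola+\lambda\,\delta b\|_\infty\leq\max_{s\geq0}\left(v_3-\tfrac59s^2+4\lambda s\right)=v_3+\tfrac{36}{5}\lambda^2\ .
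$$
Lemma~\ref{evaluation:lemma}, with $\mu=0$ and $\lambda=5\|\bb M\|/(24\|M,\bb M\|)$, gives the first inequality of Theorem~\ref{quadratic:thm}. Equivalently,
\begin{equation}\label{root:eq}
\|M,\bb M\|\geq\frac{\vol(M)+\sqrt{\vol(M)^2+\frac54v_3\|\bb M\|^2}}{2v_3}\ .
\end{equation}
Since $\|\bb M\|=\vol(\bb M)/\pi$, in terms of $\rho=\rho(M)$ this reads
$$
\frac{\|M,\bb M\|}{\vol(M)}-\frac1{v_3}\geq\frac{5\rho^2}{8\pi^2\left(1+\sqrt{1+5v_3\rho^2/(4\pi^2)}\right)}\ .
$$
Miyamoto~\cite{Miy} proved that $\rho\leq4\pi/v_{\mathrm{oct}}<3.43$, where $v_{\mathrm{oct}}=3.6638\ldots$ is the volume of the regular ideal octahedron. As $v_3=1.01494\ldots$, the right-hand side is at least $0.0244\,\rho^2>\rho^2/41$. This proves Theorem~\ref{quadratic:thm}.

\subsection*{A better constant for small boundary}
The estimate $|\delta b|\leq4s$ is attained only when the four vectors $w_i$ are aligned. The cochain $b'$ allows us to penalize this configuration.

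\begin{prop}\label{liminf:prop}
We have $\Phi_3(t)\geq\dfrac{3\sqrt3}{4\pi^2}\,t^2-O(t^3)$ as $t\to0$.
\end{prop}
\begin{proof}
Let $c=\vola+\lambda\,\delta b-\frac12\lambda^2\delta b'$, with $\lambda>0$ small. We claim that
$$
\|c\|_\infty\leq v_3+\sqrt3\,\lambda^2+O(\lambda^3)\ .
$$
Since $c$ is alternating, it suffices to consider a quadruple on which $c>v_3$. Both $|\delta b|$ and $|\delta b'|$ are at most $12$, so the underlying tetrahedron is nondegenerate and positively oriented. Lemmas~\ref{stability:lemma} and~\ref{coboundary:lemma} give $\frac59s^2\leq4\lambda s+6\lambda^2$, hence $s=O(\lambda)$. Put $w=w_0+\dots+w_3$. The same lemmas now give $\delta b'=\frac{\sqrt3}{2}(|w|^2-4)+O(\lambda)$ and
\begin{align*}
c&\leq v_3-\frac{s^2}{\sqrt3}+\lambda s|w|-\frac{\sqrt3}{4}\lambda^2(|w|^2-4)+O(\lambda^3)\\
&=v_3+\sqrt3\,\lambda^2-\frac1{\sqrt3}\Big(s-\frac{\sqrt3}{2}\lambda|w|\Big)^2+O(\lambda^3)\ ,
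\end{align*}
which proves the claim. If $\rho(M)\geq t$, then Lemma~\ref{evaluation:lemma} yields
$$
\frac{\|M,\bb M\|}{\vol(M)}\geq\frac{1+3\lambda t/\pi}{v_3+\sqrt3\,\lambda^2+O(\lambda^3)}\ ,
$$
and we conclude by choosing $\lambda=\sqrt3\,v_3t/(2\pi)$.
\end{proof}

\section{Proof of Theorem~\ref{examples:thm}}\label{examples:sec}
We first assemble $30m$ regular ideal tetrahedra into a noncompact manifold whose cusps are long annuli, and we define $M_m$ by truncating the cusps. Since annuli have cyclic fundamental group, the simplicial volume of $M_m$ is at most the number of tetrahedra. Since the annuli are long, the double of $M_m$ is a long Dehn filling, so very little volume is lost. The exceptional role of cusped manifolds made of regular ideal tetrahedra was already observed in the study of efficient cycles~\cite{Kue,FGM}.

\subsection*{The construction}
Number the vertices of the $4$-simplex from $1$ to $5$, and realize its five facets as regular ideal tetrahedra. The cone angle along each edge is $\pi$. The double covering branched along the ten edges is an oriented complete hyperbolic manifold $Y$ made of ten regular ideal tetrahedra. It is the complement of the minimally twisted five-chain link, see~\cite[Section 1.1]{MPR}.

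In each tetrahedron we take the four horospherical triangles of side $1$. They bound pairwise disjoint open neighbourhoods of the vertices, and they match under any isometric gluing of faces. All cusp sections will be made of these triangles. Each of the five cusp tori of $Y$ consists of eight triangles, so it has area $2\sqrt3$.

Let $\Sigma$ and $\Sigma'$ be the preimages in $Y$ of the triangles $123$ and $345$. Each is the double of an ideal triangle, with angle $\pi$ on both sides of each edge. So $\Sigma$ and $\Sigma'$ are disjoint totally geodesic thrice-punctured spheres. Each puncture cuts the corresponding cusp torus along a simple closed geodesic of length $2$. Each of the two surfaces has an orientation-preserving isometry of order three, which preserves its two triangles and permutes its punctures cyclically. We call it the \emph{rotation}.

Cut $Y$ along $\Sigma\cup\Sigma'$, creating boundary surfaces $\Sigma_\pm$ and $\Sigma'_\pm$. The cusp tori become flat annuli of circumference $2$, and we call the distance between the boundary circles of such an annulus its \emph{length}. With a suitable choice of the signs:
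\begin{itemize}
\item the tori $1$ and $2$ give annuli of length $\sqrt3$ from $\Sigma_-$ to $\Sigma_+$;
\item the tori $4$ and $5$ give annuli of length $\sqrt3$ from $\Sigma'_-$ to $\Sigma'_+$;
\item the torus $3$ gives an annulus from $\Sigma_-$ to $\Sigma'_+$ and an annulus from $\Sigma'_-$ to $\Sigma_+$, of total length $\sqrt3$.
\end{itemize}
Glue $\Sigma'_+$ back to $\Sigma'_-$ by the rotation. The last four annuli join into a single one. We get a block $B$ with three annular cusps, of lengths $\sqrt3$, $\sqrt3$ and $3\sqrt3$. The $i$-th of them joins the $i$-th puncture of $\Sigma_-$ to the $i$-th puncture of $\Sigma_+$.

Let $W_m$ be a chain of $3m$ copies of $B$, in which $\Sigma_+$ in each copy is glued by the rotation to $\Sigma_-$ in the next. It is made of $30m$ regular ideal tetrahedra. It has three annular cusps, and each runs $m$ times through each annulus of $B$. So each cusp has circumference $2$ and length $5\sqrt3\,m$.

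We define $M_m$ to be the compact manifold obtained from $W_m$ by removing small open cusp neighbourhoods. It is connected and oriented. Its boundary consists of two pairs of pants joined by three annuli, so it is a surface of genus two.

\subsection*{The volume of $M_m$}
We use the following results on Dehn filling. The first is due to Futer, Kalfagianni and Purcell~\cite[Theorem 1.1]{FKP}. The second is the uniform version, due to Hodgson and Kerckhoff~\cite[Theorem 5.12]{HK}, of the asymptotic formula of Neumann and Zagier~\cite{NZ}.

\begin{thm}\label{filling:thm}
Let $N$ be an oriented complete hyperbolic $3$-manifold of finite volume, with disjoint cusp neighbourhoods bounded by tori of areas $A_i$. Let $N'$ be obtained by filling the cusps along slopes of lengths $\ell_i$.
\begin{enumerate}
\item If $\ell=\min\ell_i>2\pi$, then $N'$ is hyperbolic and
$$
\vol(N')\geq\big(1-(2\pi/\ell)^2\big)^{3/2}\vol(N)\ .
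$$
\item If $\kappa=\sum A_i/\ell_i^2$ tends to zero, then $\vol(N)-\vol(N')=(\pi^2+o(1))\kappa$, uniformly in $N$.
\end{enumerate}
\end{thm}

The double $DW_m$ of $W_m$ along its geodesic boundary has volume $60mv_3$. Its three cusp tori are rectangular, with sides $2$ and $10\sqrt3\,m$. Removing the cores of the three annuli from the double $DM_m$ of $M_m$, we obtain a copy of $DW_m$. The meridian of each core is the double of an arc crossing the annulus. So $DM_m$ is the filling of $DW_m$ along three slopes of length $10\sqrt3\,m>2\pi$, and it is hyperbolic.

An essential sphere, disc, annulus or torus in $M_m$ would give an essential sphere or torus in $DM_m$. By Thurston's hyperbolization theorem, $M_m$ therefore carries a hyperbolic metric with geodesic boundary. By Mostow rigidity its volume is $\vol(DM_m)/2$. Theorem~\ref{filling:thm}(1) gives
\begin{equation}\label{volume:eq}
\frac{\vol(M_m)}{v_3}\geq30m\left(1-\frac{\pi^2}{75m^2}\right)^{3/2}\geq30m-\frac{3\pi^2}{5m}>30m-\frac6m\ .
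\end{equation}
For later use we note that $\kappa=\sqrt3/(5m)$, so Theorem~\ref{filling:thm}(2) gives
\begin{equation}\label{asymptotic:eq}
30mv_3-\vol(M_m)=\frac{\sqrt3\,\pi^2+o(1)}{10m}\ .
\end{equation}

\subsection*{The simplicial volume of $M_m$}
The next proof averages vertices along the annuli. This is the idea behind Thurston's spinning~\cite{Thurston} and Gromov's diffusion of chains~\cite{Gromov}. For manifolds whose boundary components all have amenable fundamental group, the analogous bound is proved by Frigerio and Moraschini~\cite{FM}.

\begin{prop}\label{spin:prop}
We have $\|M_m,\bb M_m\|\leq30m$.
\end{prop}
\begin{proof}
Write $M=M_m$. Straight simplices refer to the metric with geodesic boundary just constructed, and we use the decomposition of $M$ into $30m$ truncated tetrahedra only as a cell structure.

Call \emph{strips} the components of the preimage in $\wM$ of the three annuli. Every strip lies in a boundary plane. Every lifted truncated tetrahedron meets exactly four strips, along its truncation triangles. Fix a basepoint and an orientation of the core in each annulus. Then the stabilizer of a strip $S$ has a preferred generator $\gamma_S$, and it acts transitively on the points of $S$ above the basepoint.

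Let $\mathcal T$ be the barycentric subdivision of the cell structure of $\wM$. For each vertex $x$ of $\mathcal T$, choose a strip $S(x)$ which meets the closed cell with barycentre $x$, and a point $q(x)\in S(x)$ above the basepoint. Since $\Gamma$ acts freely, these choices can be made equivariantly. For $k\geq1$ consider the formal average
$$
\mu_k(x)=\frac1k\sum_{j=1}^k\gamma_{S(x)}^{\,j}\,q(x)\ .
$$
The rule $(x_0,\ldots,x_r)\mapsto\alt[\mu_k(x_0),\ldots,\mu_k(x_r)]$ is an equivariant, augmentation-preserving chain map from the simplicial chains of $\mathcal T$ to the singular chains of $\wM$. It takes chains in a boundary plane to chains in the same plane. The space $\wM$ and the boundary planes are contractible. So, by induction on the dimension over the free orbits of simplices, this map is chain homotopic to the inclusion through an equivariant homotopy which preserves each boundary plane. Hence it takes the simplicial fundamental cycle of $(M,\bb M)$ to a fundamental cycle $z_k$.

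Fix a lift $T$ of one of the truncated tetrahedra. Let $S_0,\ldots,S_3$ be the strips that it meets, let $y_i$ be the barycentre of $T\cap S_i$, and put $\nu_i=\mu_k(y_i)$. If a vertex $x\in T$ of $\mathcal T$ has $S(x)=S_i$, then $q(x)$ and $q(y_i)$ differ by a power of $\gamma_{S_i}$ which does not depend on $k$. Hence $\|\mu_k(x)-\nu_i\|_1=O(1/k)$. Up to an error of norm $O(1/k)$, we may therefore replace each such $\mu_k(x)$ by $\nu_i$ in the contribution of $T$ to $z_k$.

After this replacement, a simplex with two vertices labelled by the same strip contributes zero. The labelling defines a simplicial map from $T$ to the abstract tetrahedron with vertices $S_0,\ldots,S_3$, which sends each cell into the face spanned by the strips that it meets. The map which collapses the truncation triangles has the same property. So the two maps are linearly homotopic as maps of pairs, and both have degree $\pm1$. The remaining simplices thus add up to $\pm\alt[\nu_0,\ldots,\nu_3]$, which has norm at most $1$. We conclude that $\|z_k\|_1\leq30m+O(1/k)$, and we let $k\to\infty$.
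\end{proof}

Theorem~\ref{examples:thm} follows from inequality~\eqref{volume:eq}, Jungreis' inequality and Proposition~\ref{spin:prop}.

\section{Proof of Theorem~\ref{upper:thm}}\label{upper:sec}
As in~\cite{FP}, we use the discrete form of Thurston's smearing introduced by L\"oh and Sauer~\cite{LS}. The new point is that, after projecting the outer vertices to a net in the boundary and alternating, the error is bounded independently of the size of the smeared simplex. In this section $C$ denotes various constants depending only on $n$.

\subsection*{A net in the boundary}
Both sides of the desired inequality are multiplicative under finite coverings, and $\Gamma$ is residually finite. So we may assume that $\bb M$ has injectivity radius at least $1$. A maximal $1$-separated subset of $\bb M$ then has at most $C\vol(\bb M)$ points. Let $Z\subset\bb\wM$ be its preimage. In each boundary plane, the Voronoi cells of $Z$ are convex polyhedra of diameter at most $2$ with at most $C$ facets. If $F\subset\bb M$ is the projection of the union of these facets, it follows that
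\begin{equation}\label{walls:eq}
\vol\{y\in\bb M\ |\ d_{\bb M}(y,F)\leq t\}\leq C\,t\,\vol(\bb M)\qquad(0\leq t\leq2)\ .
\end{equation}

The complement of the interior of $\wM$ in $\matH^n$ is a disjoint union of closed half-spaces $H_\Pi$, one for each boundary plane $\Pi$. We choose an equivariant Borel map $q\colon\matH^n\to\wM$ as follows. If $x$ is in the interior of $\wM$, then $q(x)$ is a nearest point to $x$ in a fixed $\Gamma$-orbit in $\wM$. If $x\in H_\Pi$, then $q(x)$ is a point of $Z\cap\Pi$ nearest to the orthogonal projection of $x$ on $\Pi$. The map $q$ takes finitely many values on each compact set.

\subsection*{The smeared cycle}
Let $G=\mathrm{Isom}(\matH^n)$, and let $\epsilon\colon G\to\{\pm1\}$ be the orientation character. We normalize the bi-invariant Haar measure of $G$ so that $g\mapsto gx$ pushes it forward to the hyperbolic volume. Let $\Delta$ be a positively oriented compact regular simplex, with centre $o$ and vertices $x_0,\ldots,x_n$. Set
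$$
z=\int_{\Gamma\backslash G}\epsilon(g)\,\alt[q(gx_0),\ldots,q(gx_n)]\,dg\ \in\ C_n(M,\bb M)\ .
$$
Outside a compact subset of $\Gamma\backslash G$, the simplex $g\Delta$ lies in a single $H_\Pi$, and the integrand is zero as a relative chain. So $z$ is a finite chain. Let $r_i$ be the reflection in the $i$-th facet of $\Delta$. The substitution $g\mapsto gr_i$ changes the sign of $\epsilon(g)$ and fixes $gx_j$ for $j\neq i$. Hence each of the $n+1$ integrals which make up $\bb z$ vanishes, and $z$ is a relative cycle.

For $y_0,\ldots,y_n\in\matH^n$, let $c(y_0,\ldots,y_n)$ be the signed volume of the part of the simplex with these vertices that lies in $\wM$. This is a bounded $\Gamma$-invariant Borel cocycle. It agrees with $\vola$ on $\wM$ and vanishes on tuples in a single $H_\Pi$. By~\eqref{prism:eq} we have $q^*c-c=\delta h$, where $h$ is also bounded, invariant, Borel and zero on such tuples. The same substitutions show that the integral of $\epsilon(g)\,\delta h(gx_0,\ldots,gx_n)$ vanishes. By Fubini's theorem,
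$$
\vola(z)=\int_{\Gamma\backslash G}\vol(g\Delta\cap\wM)\,dg=\vol(\Delta)\vol(M)\ .
$$
Thus $z$ represents $\vol(\Delta)\cdot[M,\bb M]$.

\subsection*{Estimating the norm}
The norm of $z$ is at most the measure of the set where the integrand is nonzero. The cosets with $go\in\wM$ have measure $\vol(M)$. For any other coset, $go$ lies in some $H_\Pi$, at distance $r>0$ from its projection $y\in\Pi$. Modulo $\Gamma$, the pair $(y,r)$ ranges over $\bb M\times(0,\infty)$ with measure $\cosh^{n-1}r\,dy\,dr$. The range $r\leq2$ contributes at most $C\vol(\bb M)$, so we suppose that $r>2$.

Use the upper half-space model in which $H_\Pi$ is the unit half-ball, $y=(0,1)$ and $go=(0,e^{-r})$. Let $\theta_i$ be the angle at $go$ between the upward vertical and the ray through $gx_i$. This ray ends at Euclidean distance $e^{-r}\cot(\theta_i/2)$ from the origin. If the integrand is nonzero, then some vertex $gx_i$ lies outside $H_\Pi$, so $\theta_i<2e^{-r}$. Given $go$, each ray is uniformly distributed. So this event has probability at most $Ce^{-(n-1)r}$.

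Suppose that it occurs. The rays from the centre of a regular simplex to its vertices form obtuse angles, so $\theta_j>\pi/4$ for all $j\neq i$. The vertices $gx_j$ then lie in the half-ball of radius $3e^{-r}$ about the origin. This half-ball projects into the ball of $\Pi$ with centre $y$ and radius $2\operatorname{artanh}(3e^{-r})\leq8e^{-r}$. Unless the image of $y$ in $\bb M$ is within $8e^{-r}$ of $F$, the points $q(gx_j)$ with $j\neq i$ all coincide, and the alternating chain vanishes. By~\eqref{walls:eq}, the range $r>2$ therefore contributes at most
$$
C\vol(\bb M)\int_2^\infty e^{-r}\,e^{-(n-1)r}\cosh^{n-1}r\,dr\leq C\vol(\bb M)\ .
$$

We have shown that $\vol(\Delta)\|M,\bb M\|\leq\vol(M)+C\vol(\bb M)$, with $C$ independent of $\Delta$. Letting $\vol(\Delta)$ tend to $v_n$ proves Theorem~\ref{upper:thm}.

\section{Proof of Theorem~\ref{profile:thm}}\label{profile:sec}
We first show that the linear order in Theorem~\ref{upper:thm} is attained in dimension three too. The proof is a local version of Jungreis' reflection argument~\cite{Jung}.

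\begin{prop}\label{rigid:prop}
There are hyperbolic $3$-manifolds $N_j$ with geodesic boundary, $j\geq1$, such that $\vol(\bb N_j)$ is constant, $\vol(N_j)$ is proportional to $j$, and $\inf_jE(N_j)>0$.
\end{prop}
\begin{proof}
The smallest hyperbolic $3$-manifolds with geodesic boundary contain a geodesic arc, orthogonal to the boundary at both ends, whose length $\ell$ satisfies $\cosh\ell=(3+\sqrt3)/4$, see~\cite{KM}. The boundary subgroup has infinite index and is separable~\cite{LN}, so some finite covering $Q$ has at least three boundary components. Lift the arc to $Q$, and choose a component $S$ of $\bb Q$ which contains neither endpoint. Let $Q'$ be the double of $Q$ along $\bb Q\setminus S$. Define $N_j$ as a chain of $j-1$ copies of $Q'$ with a copy of $Q$ at each end, all gluings being along copies of $S$.

Then $\vol(N_j)=2j\vol(Q)$, and $\bb N_j$ consists of two copies of $\bb Q\setminus S$. The boundary has a collar of width independent of $j$. Each of its points is at uniformly bounded distance from an arc of length $\ell$ which is orthogonal to $\bb N_j$ at both ends.

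Suppose that $E(N_j)\to0$ along a subsequence. By~\cite[Proposition 3.3]{BFP}, there are straight integral cycles $z_j$ representing $d_j[N_j,\bb N_j]$, with $d_j>0$ and $\|z_j\|_1\leq d_j(\|N_j,\bb N_j\|+1/j)$. Write $z_j$ as a sum of simplices with signs, and glue their faces along a maximal family of cancelling pairs. The unglued faces lie in $\bb N_j$, and there are at least $d_j\|\bb N_j\|$ of them. The nonnegative numbers $v_3-\vola(\sigma)$, where $\sigma$ ranges over the signed simplices, have sum $o(d_j)$. Each simplex has at most four neighbours. By averaging, we can thus choose a simplex $\sigma_j$ with an unglued face such that, for each fixed $R$, the signed volumes of all simplices within combinatorial distance $R$ of $\sigma_j$ tend to $v_3$.

Simplices whose volume tends to $v_3$ converge, up to isometry, to a regular ideal one~\cite[Proposition 3.14]{FFM}. So we may place $\widetilde N_j$ in $\matH^3$ in such a way that a lift of $\sigma_j$ converges to a regular ideal tetrahedron $\Delta$. Along a subsequence, $\widetilde N_j$ converges to a convex set $K$. Because of the collars, $K$ is bounded by a locally finite family of disjoint planes, which are the limits of the boundary planes. Two of these are at distance $\ell$.

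Develop the simplices near $\sigma_j$ by following the gluings, and pass to a diagonal subsequence. Two simplices of positive signed volume which are glued along a face lie on opposite sides of it. So the developed simplices converge to tiles of the tessellation generated by the reflections in the faces of $\Delta$. Every tile obtained in this way lies in $K$, and each of its faces either lies in $\bb K$ or is shared with another such tile. Hence $K$ is a union of tiles, and every component of $\bb K$ contains a face of the tessellation.

In the hyperboloid model, the outer unit normals to the faces of $\Delta$ have pairwise products $-1/2$. The lattice that they span is preserved by the reflections, and all products in this lattice belong to $\frac12\Z$. It follows that $\cosh\ell\in\frac12\Z$, a contradiction.
\end{proof}

We can now prove Theorem~\ref{profile:thm}. Theorem~\ref{upper:thm} gives $\Psi_n(t)\leq C_nt$ for all $n\geq3$, and Proposition~\ref{rigid:prop} gives a linear lower bound on $\Psi_3$.

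Let $n\geq4$. By~\cite[Section 1]{FP}, there is a sequence of hyperbolic $n$-manifolds with geodesic boundary whose $j$-th term has $\rho$ proportional to $1/j$. For small $t$, each of the intervals $[t/2,t]$ and $[t,2t]$ therefore contains a value of $\rho$. By~\eqref{linear:eq} and Theorem~\ref{upper:thm},
$$
\eta_nt\leq\Phi_n(t)\leq2C_nt\ ,\qquad\Psi_n(t)\geq\eta_nt/2\ .
$$

The lower bound on $\Phi_3$ is Proposition~\ref{liminf:prop}. For the upper bound, \eqref{asymptotic:eq} and Proposition~\ref{spin:prop} give $\rho(M_m)\sim4\pi/(30mv_3)$ and
$$
\frac{E(M_m)}{\vol(M_m)}\leq\frac{\sqrt3\,\pi^2+o(1)}{300\,m^2v_3^2}=\left(\frac{3\sqrt3}{16}+o(1)\right)\rho(M_m)^2\ .
$$
Given $t$, take the largest $m$ such that $\rho(M_m)\geq t$. Then $\rho(M_m)/t\to1$ as $t\to0$, and the proof is complete.

\section{Manifolds with boundary of small genus}
It remains to prove Corollary~\ref{small:cor}. If $\bb M$ is connected of genus $g$, then $\|\bb M\|=4(g-1)$. For $g=2,3,4$, the results of~\cite{KM,Miy} show that $\vol(M)$ is at least $6.451$, $10.428$ and $14.237$, respectively (see~\cite[Section 6]{BFP}). The right-hand side of~\eqref{root:eq} increases with $\vol(M)$, and at these values it equals $7.054\ldots$, $11.926\ldots$ and $16.684\ldots$, as required.

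\end{document}
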